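# A short proof of symmetric criticality for tight links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantarella, Ellis, Fu and Mastin proved that every symmetric link type contains a strongly ropelength-critical link. Their proof rests on the strut-and-kink formula for the first variation of thickness. We replace that theory with one Taylor expansion: near any thick link, ropelength is a convex function of the displacement, up to a quadratic error. Criticality of symmetric minimizers then follows from Jensen's inequality, with the optimal constant. The only fact about thickness that we quote is Federer's two-point formula.

## 1. Background

The main theorem of Cantarella, Ellis, Fu and Mastin [1, Theorem 17] states:

> There is a strongly critical curve in every nonempty symmetric link type.

They minimize among symmetric links and then average variations over the group, in the spirit of Palais [10]. Thickness is not differentiable, so they need to know that its one-sided directional derivatives exist and are superlinear. As they acknowledge, "the difficult part of the theorem" is proved by Cantarella, Fu, Kusner and Sullivan [2, §§2–3].

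That argument writes thickness as the minimum of a *compact* family of smooth functions and applies Clarke's theorem on min-functions. The family is hard to construct because tight links need not be $C^2$. The construction uses a penalized distance, Rademacher's theorem, the closure of the set of osculating circles, and Schur's comparison theorem. I know of no other proof of the theorem. Later work on symmetric critical knots, such as [6, 7], concerns differentiable energies.

**What is new.** We use the obvious *noncompact* family, indexed by pairs of distinct points. Its members need not converge at the diagonal, but their Taylor remainders are uniformly bounded, and this is enough (the Lemma in §3). All the tools just listed disappear, as do struts and kinks. So does the chain of implications in [1] from minimality and $G$-regularity through $G$-criticality and strong $G$-criticality. We do not recover the explicit first-variation formula of [2], which the theorem does not need.

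The criticality proof is §3. Existence of a minimizer, in §4, uses the usual direct method [3, 8]. We give it in full, including three points not addressed in [1]: the type contains a thick link, split components can be kept from escaping to infinity, and the limit has the right *symmetric* type.

## 2. Definitions and statement

A *link* $L\subset\mathbb R^3$ is a nonempty finite union of disjoint embedded closed $C^1$ curves. Orient it arbitrarily. Write $T$ for the unit tangent and $f'$ for the arclength derivative of a map $f$ on $L$. As in [1, 2], put
$$\operatorname{Thi}=2\operatorname{reach},\qquad \operatorname{Rop}=\operatorname{Len}/\operatorname{Thi}.$$
Federer [4, Theorem 4.18] proved that a closed set has reach at least $r>0$ if and only if, for all its points $x,y$, the vector $y-x$ lies within $|y-x|^2/(2r)$ of the tangent cone at $x$. For links this says
$$\frac1{\operatorname{Thi}(L)}=\sup_{x\ne y\in L}\frac{|T(x)\times(y-x)|}{|y-x|^2}. \tag{1}$$
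Call $L$ *thick* if $\operatorname{Thi}(L)>0$. Smooth links are thick, by (1) and Taylor's theorem.

A *variation* with field $\xi\in C^2(\mathbb R^3,\mathbb R^3)$ is a family of maps $\phi^t=\mathrm{id}+t\xi+o(t)$, with the error measured in $C^2$ on bounded sets. This includes the smooth families of $C^2$ diffeomorphisms used in [1]. Conversely, $\mathrm{id}+t\xi$ is such a family for small $t$, once $\xi$ is cut off radially far from $L$.

For a functional $E$, let $\delta_\xi E(L)$ be the right derivative of $E(\phi^tL)$ at $t=0$. A thick link is *strongly critical* if there is an $\epsilon>0$ such that
$$\delta_\xi\operatorname{Len}(L)=-1\ \Longrightarrow\ \delta_\xi\operatorname{Thi}(L)\le-\epsilon .$$

Let $G$ be a compact group of isometries of $\mathbb R^3$, with Haar probability measure $dg$. It fixes the centroid of any orbit, so we may assume $G\subset \mathrm O(3)$. For a map $f$, write $f^g=g^{-1}\circ f\circ g$. Call $f$ *equivariant* if $f^g=f$ for all $g\in G$.

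The *symmetric link type* of a $G$-invariant link $L$ consists of the links $f_1(L)$, where $f_t\colon L\to\mathbb R^3$ is a $C^1$-continuous path of equivariant embeddings with $f_0=\mathrm{id}$. Such a path is an isotopy through $G$-invariant links, and it carries along any $G$-invariant orientation. So the theorem below covers both the oriented and the unoriented types of [1].

Write $L_v=(\mathrm{id}+v)(L)$. Embeddings are open in the $C^1$ topology, so the path $\mathrm{id}+tv$ shows:

$(*)$ *If $L$ is $G$-invariant and $v$ is equivariant and sufficiently $C^1$-small on $L$, then $L_v$ has the same symmetric type as $L$.*

**Theorem.**

**(a)** *Every symmetric link type contains a thick link that minimizes ropelength in that type.*

**(b)** *Let $L$ be such a minimizer. For every variation field $\xi$, equivariant or not, $\delta_\xi\operatorname{Thi}(L)$ exists and*
$$\delta_\xi\operatorname{Thi}(L)\le\frac{\delta_\xi\operatorname{Len}(L)}{\operatorname{Rop}(L)}. \tag{2}$$
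*In particular, $L$ is strongly critical, with $\epsilon=1/\operatorname{Rop}(L)$.*

Scaling gives equality in (2), so this $\epsilon$ is optimal.

## 3. Criticality

Fix a thick link $L$ and a closed ball $B\supset L$ centred at $0$. For $v\in C^2(B,\mathbb R^3)$, let
$$\|v\|=\max_B\,(|v|+|Dv|+|D^2v|),$$
using operator norms. If $\|v\|<1$, then $\mathrm{id}+v$ embeds $B$, so $L_v$ is a link.

**Lemma.** *There is a convex Lipschitz function $M$ on $C^2(B,\mathbb R^3)$ such that*
$$\operatorname{Rop}(L_v)=M(v)+O(\|v\|^2)\qquad\text{as }\|v\|\to0 .$$

*Proof.* For a pair $p=(x,y)$ of distinct points of $L$ and a map $f\in C^2(B,\mathbb R^3)$, define $J_pf=(a,b,c)\in(\mathbb R^3)^3$ by
$$a=f'(x),\qquad b=\frac{f(y)-f(x)}{|y-x|},\qquad c=\frac{f(y)-f(x)-\langle y-x,T(x)\rangle f'(x)}{|y-x|^2}.$$
The map $J_p$ is linear. Put
$$\Phi(a,b,c)=\frac{a\times c}{|a|\,|b|^2}.$$
Since $a\times c=f'(x)\times(f(y)-f(x))/|y-x|^2$, formula (1) for $L_v$ reads
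$$\operatorname{Rop}(L_v)=\sup_p\,\bigl|\operatorname{Len}(L_v)\,\Phi(z_p+J_pv)\bigr|,\qquad z_p:=J_p(\mathrm{id}). \tag{3}$$

The maps $J_p$ are bounded uniformly in $p$. Clearly $|a|,|b|\le\|f\|$. To bound $c$, let $w$ be the component of $y-x$ normal to $T(x)$. By (1), $|w|\le|y-x|^2/\operatorname{Thi}(L)$. The numerator of $c$ equals
$$\bigl[f(y)-f(x)-Df_x(y-x)\bigr]+Df_x(w),$$
so $|c|\le\bigl(\tfrac12+1/\operatorname{Thi}(L)\bigr)\|f\|$.

In particular, the points $z_p$ lie in a compact subset of $\{|a|=|b|=1\}$, and $\Phi$ is smooth near that set. Taylor's theorem gives, uniformly in $p$,
$$\Phi(z_p+J_pv)=\Phi(z_p)+D\Phi_{z_p}(J_pv)+O(\|v\|^2).$$
Also
$$\operatorname{Len}(L_v)=\int_L|T+v'|=\operatorname{Len}(L)+\int_L\langle T,v'\rangle+O(\|v\|^2). \tag{4}$$
Multiplying these expansions shows that the vector in (3) equals $A_p(v)+O(\|v\|^2)$, where $A_p$ is affine in $v$. Its constant term, its Lipschitz constant and the error constant are all bounded independently of $p$. Take $M(v)=\sup_p|A_p(v)|$. ∎

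Linearizing inside a norm is a standard device in nonsmooth optimization [5]. The bound on $c$ is akin to Federer's estimate for reach under $C^{1,1}$ diffeomorphisms [4, Theorem 4.19].

**Proof of Theorem (b).** For any variation, the Lemma and the Lipschitz property give
$$\operatorname{Rop}(\phi^tL)=M(t\xi)+o(t).$$
The convex function $t\mapsto M(t\xi)$ has a right derivative at $0$. So $\delta_\xi\operatorname{Rop}$ exists and depends only on $\xi$. The same holds for $\delta_\xi\operatorname{Len}$ by (4), and hence for
$$\delta_\xi\operatorname{Thi}=\frac{\delta_\xi\operatorname{Len}-\operatorname{Thi}\cdot\delta_\xi\operatorname{Rop}}{\operatorname{Rop}} .$$
Thus (2) is equivalent to $\delta_\xi\operatorname{Rop}(L)\ge0$.

Let $v$ be small. Its average $\bar v=\int_G v^g\,dg$ is equivariant, and $\|\bar v\|\le\|v\|=\|v^g\|$. Since $L$ is $G$-invariant, $L_{v^g}=g^{-1}(L_v)$ is congruent to $L_v$. The Lemma and Jensen's inequality give
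$$\operatorname{Rop}(L_{\bar v})\le M(\bar v)+C\|v\|^2\le\int_G M(v^g)\,dg+C\|v\|^2\le\operatorname{Rop}(L_v)+2C\|v\|^2, \tag{5}$$
with $C$ independent of $v$. By $(*)$ and minimality, the left side is at least $\operatorname{Rop}(L)$. Taking $v=\phi^t-\mathrm{id}$ yields
$$\operatorname{Rop}(\phi^tL)\ge\operatorname{Rop}(L)-O(t^2),$$
so $\delta_\xi\operatorname{Rop}(L)\ge0$. ∎

**Remark (links that are not minimizers).** In [1], a thick $G$-invariant link is called *$G$-critical* if $\delta_\xi\operatorname{Len}<0$ implies $\delta_\xi\operatorname{Thi}<0$ for all equivariant $\xi$. Such links also satisfy (2), which recovers the general symmetric criticality principle of [1].

Indeed, neither (5) nor the existence of the derivatives used minimality, and (5) gives $\delta_{\bar\xi}\operatorname{Rop}\le\delta_\xi\operatorname{Rop}$. So we may assume that $\xi$ is equivariant. For $k>\delta_\xi\operatorname{Len}/\operatorname{Len}$, the equivariant variation $e^{-kt}(\mathrm{id}+t\xi)$ has negative length derivative. Hence $\delta_\xi\operatorname{Thi}<k\operatorname{Thi}$. Letting $k$ decrease to $\delta_\xi\operatorname{Len}/\operatorname{Len}$ gives (2).

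## 4. Existence

We now prove Theorem (a). Write $x\oplus s$ for the point at signed arclength $s$ from $x$ along a link. By (1), thickness at least $1$ means
$$|T(x)\times(y-x)|\le|y-x|^2\quad\text{for all points }x,y\text{ of the link}. \tag{6}$$
This inequality is automatic when $|y-x|\ge1$. It also forces every nonzero chord normal to $T(x)$ to have length at least $1$.

**Step 1: a minimizing sequence.** Take any link in the type, and let $n$ be its number of components. For a smooth even mollifier $\rho$, the map $x\mapsto\int\rho(s)\,(x\oplus s)\,ds$ is equivariant and smooth in arclength. It tends to $\mathrm{id}$ in $C^1$ as $\rho$ concentrates at $0$. By $(*)$, the type contains a smooth link, so the infimum $m$ of ropelength over the type is finite. Scaling about $0$, choose links $L_i$ in the type with $\operatorname{Thi}(L_i)\ge1$ and $\operatorname{Len}(L_i)\to m$.

**Step 2: the sequence can be taken bounded.** Group the components of $L_i$ into *clusters*, using the equivalence relation generated by being at distance at most $1$. Translate each cluster $Q$ by $-t\,c_Q$, where $c_Q$ is its centroid and $t$ increases from $0$ to $1$. If two clusters reach distance $1$, stop and begin again, now with fewer clusters.

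These motions are equivariant, and they preserve length and (6). After at most $n$ rounds, every cluster has centroid $0$. Each has diameter at most $\operatorname{Len}(L_i)+n$, so all the $L_i$ now lie in one ball.

**Step 3: a thick limit.** Suppose $y$ is slightly ahead of $x$ on $L_i$. The chord $y-x$ makes acute angles with $T(x)$ and $T(y)$, and by (6) their sines are at most $|y-x|$. Hence $|T(y)-T(x)|\le2\arcsin|y-x|$. Subdividing arcs shows that $T$ is $2$-Lipschitz in arclength. Since $T$ has mean zero on each component, each component has length at least $1$.

Parametrize $L_i$ by a map $\gamma_i$ on $n$ copies of $\mathbb R/\mathbb Z$, with constant speed on each. By Arzelà–Ascoli, a subsequence converges in $C^1$ to a map $\gamma$ of locally constant speed at least $1$.

Suppose $\gamma(s)=\gamma(t)$ with $s\ne t$. Choose a short closed interval $I$ centred at $s$, not containing $t$, on which $\gamma$ is injective. For large $i$, the point of $\gamma_i(I)$ nearest to $\gamma_i(t)$ is not an endpoint. This gives nonzero normal chords of $L_i$ whose lengths tend to $0$, contradicting (6).

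So $\gamma$ parametrizes a link $L$. Inequality (6), $G$-invariance and length all pass to the limit, so $\operatorname{Rop}(L)\le m$.

**Step 4: the limit has the right type.** The parametrizations $f_i=\gamma_i\circ\gamma^{-1}\colon L\to L_i$ have locally constant speed and tend to $\mathrm{id}$ in $C^1$. We make them equivariant by averaging along the curve. This is the one-dimensional case of the centre-of-mass method of Grove and Karcher [9].

For each $g\in G$, the diffeomorphism $f_i^{-1}\circ f_i^g$ of $L$ has locally constant speed and moves points by at most $2\sup|f_i-\mathrm{id}|$. For large $i$ it is therefore an isometry of each component close to the identity, that is, a small shift:
$$f_i^g(x)=f_i\bigl(x\oplus\theta_{i,g}(x)\bigr).$$
Here $\theta_{i,g}$ is constant on each component, continuous in $g$, and tends to $0$ uniformly in $g$. Define
$$F_i(x)=f_i\Bigl(x\oplus\int_G\theta_{i,g}(x)\,dg\Bigr).$$
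Then $F_i$ parametrizes $L_i$, and $F_i\to\mathrm{id}$ in $C^1$.

The points $f_i^g(x)$, for $g\in G$, lie on a short arc of $L_i$. Because $f_i$ has locally constant speed, $F_i(x)$ is their mean in the arclength coordinate of that arc. Each $h\in G$ preserves arclength on $L_i$, and $f_i^g(hx)=h\,f_i^{gh}(x)$. Invariance of Haar measure gives $F_i(hx)=hF_i(x)$.

Now apply $(*)$ to $v=F_i-\mathrm{id}$ for large $i$. It shows that $L$ and $L_i$ have the same symmetric type. Since $\operatorname{Rop}(L)\le m$, the link $L$ is a minimizer in that type. ∎
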